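\documentclass[twocolumn,prl]{revtex4-1}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ipr}[2]{\langle#1|#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{X-matrices on triangle-free graphs bound concurrence sharply in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
To a bipartite density matrix of any dimension we associate an X-matrix whose coherences sit on the edges of a triangle-free graph. We find the concurrence of every such matrix and prove that it never exceeds that of the original state. A single edge reproduces the known X-matrix bound. The general bound has no dimensional prefactor, and it is attained by bound entangled states of concurrence arbitrarily close to one, for which the two-qubit, partial transposition and realignment bounds are zero or tend to zero. The construction also bounds the entanglement of formation and, for bipartite graphs, the entanglement cost, which we obtain in closed form for a family of bound entangled states.
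\end{abstract}

\maketitle

How much entanglement a mixed state contains is a basic question of quantum information theory, and one that can rarely be answered exactly \cite{horodecki}. The standard measures call for a minimization over all pure-state decompositions. The difficulty is greatest for entangled states with positive partial transpose (PPT), which are bound entangled and escape the simplest tests.

For two qubits the minimization was carried out by Wootters \cite{wootters}, and his concurrence can be read directly from the matrix elements when the state is an X-matrix \cite{yu}. Hashemi Rafsanjani and Agarwal \cite{source} showed that the X part of a two-qubit state is never more entangled than the state itself. For the concurrence of Rungta et al.\ \cite{rungta} in arbitrary dimension they obtained
\begin{align}
C(\hat Q)\ge 2\left(|Q_{ik,jl}|-\sqrt{Q_{il,il}Q_{jk,jk}}\right),\label{old}
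\end{align}
with $i\ne j$ and $k\ne l$. An $N$-qubit counterpart is treated in Ref.~\cite{nqubit}.

Stronger bounds are known. One can add the concurrences of all two-qubit submatrices in quadrature \cite{ou}, but the sum vanishes on PPT states. The algebraic bound of Mintert et al.\ \cite{mintert} and the realignment bound \cite{caf}, which is still being refined \cite{wang,xie,conical}, do detect some of these states. We will see, however, that they can fall short by a factor that grows with the dimension. A witness can also be turned into a bound \cite{witness,sun}, although a sharp conversion needs an optimization over all pure states. Exact values are known for special classes, such as isotropic and Werner states \cite{isotropic,werner} and a two-qutrit family containing bound entangled states \cite{sentis}. Very recently the entanglement cost was shown to equal the entanglement of formation for isotropic \cite{fang}, two-qubit \cite{lin,dong} and qubit--qudit \cite{adesso} states.

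We propose a wider notion of the X part of a state $\hat Q$. Choose mutually orthogonal projectors $A_1,\dots,A_d$ for the first party and $B_1,\dots,B_d$ for the second, and put $\Pi_{ij}=A_i\otimes B_j$. The projectors may have any rank and need not sum to the identity. Choose also a graph $G$ on $\{1,\dots,d\}$ with no triangles and no isolated vertices. We write $i\sim j$ if $i$ and $j$ are adjacent and $i\nsim j$ otherwise, so that $j\nsim j$. Sums over $i\sim j$ or $i\nsim j$ run over ordered pairs. Define
\begin{align}
p_{ij}&=\Tr[\Pi_{ij}\hat Q],\qquad r_j=\sum_{i:\,i\nsim j}p_{ij},\nn\\
z_{ij}&=\|\Pi_{ij}\hat Q\,\Pi_{ji}\|_1,\label{data}
\end{align}
where $\|\cdot\|_1$ is the trace norm. The X part $\hat X=\hat X(\hat Q)$ is the operator on $\mathbb C^d\otimes\mathbb C^d$ given by
\begin{align}
\hat X={}&\sum_j r_j\ket{j,j}\bra{j,j}\nn\\
&+\sum_{i\sim j}\big(p_{ij}\ket{i,j}\bra{i,j}+z_{ij}\ket{i,j}\bra{j,i}\big).\label{X}
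\end{align}
It is positive, since $z_{ij}^2\le p_{ij}p_{ji}$ by H\"older's inequality, and its trace is at most one. Any positive matrix of the form (\ref{X}), with complex $z_{ij}=z_{ji}^*$ allowed, will be called an X-matrix on $G$. Can its concurrence be found, and does it still say something about $\hat Q$?

We will answer both questions by proving that
\begin{align}
C(\hat Q)&\ge C(\hat X),\label{main}\\
C(\hat X)&=\sup_{v_j\ge0}\Big\{\sum_{i\sim j}\min(1,v_iv_j)\,|z_{ij}|-\sum_j v_j^2r_j\Big\}.\label{formula}
\end{align}
Equation (\ref{formula}) holds for every X-matrix on $G$, a family with up to about $d^2$ parameters, and it is a concave maximization in the $d$ variables $v_j^2$. For a single edge it equals $2\max\{0,|z_{12}|-\sqrt{r_1r_2}\}$, so Eq.~(\ref{old}) is the case of one edge and rank-one projectors. We will extend the result to the entanglement of formation and the entanglement cost, and then compare it with the earlier bounds on a family of PPT states.

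The closest earlier work on these matrices is by Singh \cite{singh}, who used triangle-free graphs to detect entanglement. Equation (\ref{formula}) turns his test into an exact value. Replacing blocks by their trace norms is the idea behind privacy squeezing \cite{hhho}, and witnesses built from copositive matrices, which are implicit below, appear in Ref.~\cite{marconi}.

The bound also remains economical in an experiment. With rank-one projectors it needs the populations and one off-diagonal element per edge. Any choice of the $v_j$ is valid, and $v_j=1$ gives simply
\begin{align}
C(\hat Q)\ge\sum_{i\sim j}z_{ij}-\sum_{i\nsim j}p_{ij}.\label{simple}
\end{align}
\medskip

We treat the concurrence $C$ and the entanglement of formation $E_F$ together, and let $E$ denote either one. For a pure state with Schmidt probabilities $\lambda_1\ge\lambda_2\ge\dots$, they are $[2(1-\sum_i\lambda_i^2)]^{1/2}$ and $-\sum_i\lambda_i\log_2\lambda_i$. For mixed states they are the convex roofs, and neither increases on average under local operations \cite{vidal}. We extend them to unnormalized states by $E(t\rho)=tE(\rho)$, so that convexity reads $E(\rho+\rho')\le E(\rho)+E(\rho')$. For a normalized state of two qubits, $E_F=W(C)$ \cite{wootters}, where
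\begin{align}
W(c)=h\Big(\frac{1+\sqrt{1-c^2}}{2}\Big)
\end{align}
is convex and increasing and $h$ is the binary entropy.

An X-matrix on $G$ can be cut into two-qubit pieces. Divide each $r_j$ into shares $x_{ij}\ge0$ with $\sum_{i:\,i\sim j}x_{ij}=r_j$. Then $\hat X=\sum_e\hat X_e$, where the edge $e=\{i,j\}$ carries
\begin{align}
\hat X_e=\begin{pmatrix}x_{ji}&0&0&0\\0&p_{ij}&z_{ij}&0\\0&z_{ji}&p_{ji}&0\\0&0&0&x_{ij}\end{pmatrix}\label{edge}
\end{align}
in the basis $\{\ket{i,i},\ket{i,j},\ket{j,i},\ket{j,j}\}$. We call this a splitting of $\hat X$. With $t_e=\Tr\hat X_e$, the two-qubit formulas give
\begin{align}
C(\hat X_e)&=2\max\{0,|z_{ij}|-\sqrt{x_{ij}x_{ji}}\},\nn\\
E_F(\hat X_e)&=t_e\,W\big(C(\hat X_e)/t_e\big).\label{pieces}
\end{align}
Minimizing over the splittings, we define
\begin{align}
\tilde E(\hat X)=\min_x\sum_eE(\hat X_e)\ \ge\ E(\hat X).\label{tilde}
\end{align}
The function $\tilde E$ is subadditive, because splittings can be added. By Eq.~(\ref{pieces}) it depends on the $z_{ij}$ only through their moduli and is nondecreasing in each of them. Our plan is to evaluate $\tilde C$ and then to prove that
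\begin{align}
E(\hat Q)\ge\tilde E\big(\hat X(\hat Q)\big).\label{claim}
\end{align}

To evaluate $\tilde C$, fix the $z_{ij}$ and regard it as a function $V(r)$ on $[0,\infty)^d$. This function is nonincreasing. It is convex, since each $C(\hat X_e)$ is convex in the shares. It is also continuous, as one sees by writing $x_{ij}=r_j\theta_{ij}$ with $\theta$ in a fixed compact set. Hence $V$ is the supremum of its affine minorants of nonpositive slope:
\begin{align}
V(r)=\sup_{v_j\ge0}\ \inf_{r'_j\ge0}\Big\{V(r')+\sum_jv_j^2(r'_j-r_j)\Big\}.
\end{align}
In the infimum the shares are no longer tied to one another, so the edges decouple. For $\sqrt{x_{ij}x_{ji}}=s$, the infimum of $v_j^2x_{ij}+v_i^2x_{ji}$ is $2sv_iv_j$. The edge $\{i,j\}$ therefore contributes twice
\begin{align}
\inf_{s\ge0}\big[\max\{0,|z_{ij}|-s\}+sv_iv_j\big]=\min(1,v_iv_j)|z_{ij}|.\nn
\end{align}
Thus $\tilde C(\hat X)$ equals the right-hand side of Eq.~(\ref{formula}).

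The proof of Eq.~(\ref{claim}) rests on an overlap estimate. For a $d\times d$ matrix $N$ with nonnegative entries and $\sum_{ij}N_{ij}^2=1$, let $\ket N=\sum_{ij}N_{ij}\ket{i,j}$, and let $\hat X_N$ be the X-matrix with
\begin{align}
p_{ij}=N_{ij}^2,\quad z_{ij}=N_{ij}N_{ji},\quad r_j=\sum_{i:\,i\nsim j}N_{ij}^2.
\end{align}
For $\lambda\ge1/2$, let $f(\lambda)$ be the value of $E$ on a pure state with Schmidt probabilities $(\lambda,1-\lambda)$, that is, $2\sqrt{\lambda(1-\lambda)}$ or $h(\lambda)$. For $\lambda\le1/2$ put $f(\lambda)=1$. Then $f$ is continuous, concave and nonincreasing on $[0,1]$. We claim that for any two such matrices $M$ and $N$,
\begin{align}
\tilde C(\hat X_M)=0\ \ \Longrightarrow\ \ \tilde E(\hat X_N)\le f\big(\ipr MN^2\big).\label{overlap}
\end{align}
The argument adapts the link between fidelity and convex roofs found in Ref.~\cite{streltsov}. The additional point is that the decomposition can be kept on the edges.

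The states $\rho=\hat X_N$ and $\sigma=\hat X_M$ are the images of $\ket N$ and $\ket M$ under one quantum channel. Its Kraus operators are $\ket{j,j}\bra{i,j}$ for $i\nsim j$ and, for each edge, the projector onto the span of $\ket{i,j}$ and $\ket{j,i}$. Channels do not decrease fidelity, so
\begin{align}
F=\Tr\big(\sigma^{1/2}\rho\,\sigma^{1/2}\big)^{1/2}\ge\ipr MN.
\end{align}
It remains to show that $\tilde E(\rho)\le f(F^2)$. Both states act on the span of the $\ket{j,j}$ and the $\ket{i,j}$ with $i\sim j$. By continuity of $F$ we may take $\sigma$ invertible there, since an admixture of the identity on this space preserves $\tilde C(\sigma)=0$. The positive operator
\begin{align}
T=\sigma^{-1/2}\big(\sigma^{1/2}\rho\,\sigma^{1/2}\big)^{1/2}\sigma^{-1/2}
\end{align}
satisfies $T\sigma T=\rho$ and $\Tr[T\sigma]=F$. Like $\rho$ and $\sigma$, it is block diagonal, with a $1\times1$ block for each vertex and a $2\times2$ block for each edge. Hence it carries a splitting $\sigma=\sum_e\sigma_e$ into a splitting $\rho=\sum_eT\sigma_eT$.

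Take a splitting in which every $\sigma_e$ is separable. Decomposing each piece gives $\sigma=\sum_kq_k\ket{s_k}\bra{s_k}$, where every $\ket{s_k}$ is a unit product vector in the two-qubit space of one edge. The vector $\ket{\phi_k}=\sqrt{q_k}\,T\ket{s_k}$ lies in the same space. Let $w_k=\ipr{\phi_k}{\phi_k}$, omit the terms with $w_k=0$, and let $\mu_k$ be the largest Schmidt probability of $\ket{\phi_k}/\sqrt{w_k}$. Then $\sum_kw_k=1$, and the Cauchy--Schwarz inequality gives
\begin{align}
F=\sum_k\sqrt{q_k}\,\ipr{s_k}{\phi_k}&\le\sum_k\sqrt{q_kw_k\mu_k}\nn\\
&\le\Big(\sum_kw_k\mu_k\Big)^{1/2}.
\end{align}
Since $f$ is concave and nonincreasing,
\begin{align}
\tilde E(\rho)\le\sum_kw_kf(\mu_k)\le f\Big(\sum_kw_k\mu_k\Big)\le f(F^2),
\end{align}
which proves Eq.~(\ref{overlap}).

We can now prove Eq.~(\ref{claim}) for a pure state $\psi=\ket\psi\bra\psi$. The local projection $\sum_{ij}\Pi_{ij}$ leaves $\hat X$ unchanged and does not increase $E$. We may therefore assume that $\ket\psi$ is a unit vector in its range. With $N_{ij}=\|\Pi_{ij}\ket\psi\|$, Eq.~(\ref{data}) gives $\hat X(\psi)=\hat X_N$. Let $\ket\alpha$ and $\ket\beta$ be the leading Schmidt vectors of $\ket\psi$, and set
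\begin{align}
a_i=\|A_i\ket\alpha\|,\quad b_j=\|B_j\ket\beta\|,\quad M_{ij}=a_ib_j.
\end{align}
Then $\sum_{ij}M_{ij}^2=1$ and
\begin{align}
\sqrt{\lambda_1}=\Big|\sum_{ij}\bra{\alpha,\beta}\Pi_{ij}\ket\psi\Big|\le\ipr MN.\label{top}
\end{align}

We must check that $\tilde C(\hat X_M)=0$, and here the absence of triangles enters. Given $v_j\ge0$, put $y_j=v_ja_jb_j$. For $\hat X_M$ the two sums in Eq.~(\ref{formula}) obey
\begin{align}
&\sum_{i\sim j}\min(1,v_iv_j)z_{ij}\le\sum_{i\sim j}y_iy_j\equiv K,\nn\\
&\sum_jv_j^2r_j=\frac12\sum_{i\nsim j}\big(v_j^2a_i^2b_j^2+v_i^2a_j^2b_i^2\big)\nn\\
&\hphantom{\sum_jv_j^2r_j}\ge\sum_{i\nsim j}y_iy_j=Y^2-K,\label{sums}
\end{align}
where $Y=\sum_jy_j$. So we need $K\le Y^2/2$, which is the triangle-free case of the Motzkin--Straus theorem \cite{motzkin}. To see it directly, let $D_i=\sum_{j:\,j\sim i}y_j$. Adjacent vertices have no common neighbor, so $D_i+D_j\le Y$ for $i\sim j$, and
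\begin{align}
K^2&=\Big(\sum_iy_iD_i\Big)^2\le Y\sum_iy_iD_i^2\nn\\
&=\frac Y2\sum_{i\sim j}y_iy_j(D_i+D_j)\le\frac{Y^2K}{2}.
\end{align}
Thus $\tilde C(\hat X_M)=0$, and Eqs.~(\ref{overlap}) and (\ref{top}) yield
\begin{align}
\tilde E\big(\hat X(\psi)\big)\le f(\lambda_1)\le E(\psi).\label{pure}
\end{align}
The last step holds because the Schmidt probabilities of $\psi$ are majorized by $(\lambda,1-\lambda)$ with $\lambda=\max\{\lambda_1,1/2\}$.

Consider next a mixed state, and let $\hat Q=\sum_k\hat Q_k$ with $\hat Q_k\ge0$. The $p_{ij}$ and $r_j$ are linear in $\hat Q$, while $z_{ij}(\hat Q)\le\sum_kz_{ij}(\hat Q_k)$ by the triangle inequality. The monotonicity and subadditivity of $\tilde E$ then imply
\begin{align}
\tilde E\big(\hat X(\hat Q)\big)\le\sum_k\tilde E\big(\hat X(\hat Q_k)\big).\label{sub}
\end{align}
Taking the $\hat Q_k$ to be the weighted pure states of an optimal decomposition and using Eq.~(\ref{pure}), we obtain Eq.~(\ref{claim}).

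Now apply Eq.~(\ref{claim}) to an X-matrix on $G$ itself, with $A_i=B_i=\ket i\bra i$. Taking its X part only replaces $z_{ij}$ by $|z_{ij}|$, so $E(\hat X)\ge\tilde E(\hat X)$. Together with Eq.~(\ref{tilde}), this gives $E(\hat X)=\tilde E(\hat X)$. Equations (\ref{main}) and (\ref{formula}) follow, and so does
\begin{align}
E_F(\hat Q)\ge E_F(\hat X)&=\min_x\sum_et_eW\big(C(\hat X_e)/t_e\big)\nn\\
&\ge W\big(C(\hat X)\big),\label{eof}
\end{align}
where the last step uses the convexity of $W$, $W(0)=0$ and $\sum_et_e\le1$. In words, an X-matrix on $G$ always has an optimal decomposition into two-qubit states, and it is the least entangled state with the given X part.\\

The bound is therefore the best possible one that depends only on the entries of $\hat X$. Indeed, $\hat X$ itself attains it, once any missing trace is placed on an extra product level $\ket{d+1,d+1}$. The condition on the graph cannot be relaxed either. If $G$ contains a triangle, take the product state with amplitude $1/3$ on the nine pairs of its vertices. The right-hand side of Eq.~(\ref{simple}) is then $1/3$, although $C=0$.

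By scaling the $v_j$ down in Eq.~(\ref{formula}), one sees that $\hat X$ is separable exactly when the matrix with diagonal $r_j$ and entries $-|z_{ij}|$ on the edges is positive semidefinite. This is the comparison-matrix test of Ref.~\cite{singh}. In contrast, $\hat X$ is PPT exactly when the matrix with diagonal $r_j$ and entries $z_{ij}$ is positive semidefinite. The phases can thus hide the entanglement from the partial transpose without changing its amount.

The value $C(\hat X)$ never exceeds one, whereas $C(\hat Q)$ can approach $\sqrt2$. In that range our bound can be combined with the quadrature rule of Refs.~\cite{ou,zhao}. Let $\hat Q_\nu$ be submatrices of $\hat Q$, each defined by a subset of basis states for each party, such that no two-qubit subspace $\{i,j\}\times\{k,l\}$ lies in two of them. For a pure state $C^2/4$ is the sum of the squared moduli of the $2\times2$ minors of the coefficient matrix, so $C(\hat Q)^2\ge\sum_\nu C(\hat Q_\nu)^2$. The triangle inequality extends this to mixed states. Hence
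\begin{align}
C(\hat Q)^2\ge\sum_\nu C\big(\hat X(\hat Q_\nu)\big)^2,
\end{align}
with a separate choice of graph for each $\nu$. Single edges give the known quadrature sum of the positive parts of Eq.~(\ref{old}), which is exact for isotropic states.

It is natural to ask whether the bound survives when many copies of $\hat Q$ are prepared together. The relevant quantity is the entanglement cost, $E_C(\hat Q)=\lim_nE_F(\hat Q^{\otimes n})/n$ \cite{hayden}. Suppose that $G$ is bipartite, with vertex classes $I$ and $J$. We will show that for every state $\Omega$ of our two systems $A,B$ and two further finite-dimensional systems $A',B'$,
\begin{align}
E_F(\Omega_{AA':BB'})\ge E_F\big(\hat X(\Omega_{AB})\big)+E_F(\Omega_{A'B'}).\label{ssa}
\end{align}

For this step, and only here, we use Theorem 2 of the recent preprint of Adesso and Fang \cite{adesso}, which states the following. Let the coefficient matrix of a normalized pure state $\Psi$ be cut into two block rows $R$ and any number of block columns $j$, of arbitrary sizes. Let $\Psi_{Rj}$ be the unnormalized states given by the blocks, and let $L_{Rj}$ be the Hilbert--Schmidt norms of the blocks. Then
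\begin{align}
E_F(\Psi)\ge S(LL^{T})+\sum_{R,j}E_F(\Psi_{Rj}),\label{af}
\end{align}
where $S$ is the von Neumann entropy.

By Eq.~(\ref{sub}) and convexity, it is enough to prove Eq.~(\ref{ssa}) for a pure state $\Psi$. Measuring $\sum_iA_i$ and $\sum_jB_j$ produces four branches. Their total $E_F$ is at most $E_F(\Psi)$, and their $A'B'$ marginals add up to $\Psi_{A'B'}$. Three of them have $\hat X=0$, and for these Eq.~(\ref{ssa}) says only that discarding $A$ and $B$ does not increase $E_F$. The fourth has the same X part as $\Psi$. So we may again assume that $\ket\Psi$ is a unit vector in the range of $\sum_{ij}\Pi_{ij}$.

Put $N_{ij}=\|\Pi_{ij}\ket\Psi\|$. The matrices $\hat X(\Psi_{AB})$ and $\hat X_N$ have the same diagonal, and $z_{ij}(\Psi_{AB})\le N_{ij}N_{ji}$. Therefore $E_F(\hat X(\Psi_{AB}))\le E_F(\hat X_N)$. We apply Eq.~(\ref{af}) with $R\in\{I,J\}$ and
\begin{align}
\ket{\Psi_{Rj}}=\sum_{i\in R}\Pi_{ij}\ket\Psi,\qquad L_{Rj}^2=\sum_{i\in R}N_{ij}^2.
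\end{align}
The $A'B'$ marginals of these blocks add up to $\Psi_{A'B'}$, so the sum in Eq.~(\ref{af}) is at least $E_F(\Psi_{A'B'})$. What is left to prove is $E_F(\hat X_N)\le S(LL^T)$.

Since $L$ has two rows, $S(LL^T)=h(\lambda)$, where $\lambda\ge1/2$ is the largest eigenvalue of $LL^T$. There are nonnegative unit vectors $(a_I,a_J)$ and $(b_j)$ with $\sum_{R,j}a_RL_{Rj}b_j=\sqrt\lambda$. Define
\begin{align}
M_{ij}=a_Rb_j\,\frac{N_{ij}}{L_{Rj}}\qquad(i\in R),
\end{align}
reading the fraction as $|R|^{-1/2}$ if $L_{Rj}=0$. Then $\sum_{i\in R}M_{ij}^2=a_R^2b_j^2$, so $M$ is normalized, and $\ipr MN=\sqrt\lambda$.

Once more we check that $\tilde C(\hat X_M)=0$. If $a_Ia_J=0$, then $\hat X_M$ is diagonal. Otherwise set $\tau=a_J^2/a_I^2$, and take the shares $x_{ij}=\tau M_{ij}^2$ for $j\in J$ and $x_{ij}=M_{ij}^2/\tau$ for $j\in I$. All neighbors of a vertex $j\in J$ lie in $I$, so
\begin{align}
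\sum_{i:\,i\sim j}x_{ij}\le\tau a_I^2b_j^2=\sum_{i\in J}M_{ij}^2\le r_j,
\end{align}
and the same holds for $j\in I$ with the classes exchanged. Any remainder of $r_j$ can be added to one of the shares. Every edge then has $\sqrt{x_{ij}x_{ji}}\ge M_{ij}M_{ji}$ and is separable. Equation (\ref{overlap}) now gives $E_F(\hat X_N)\le h(\lambda)$, which completes the proof of Eq.~(\ref{ssa}).

Removing the copies of $\hat Q^{\otimes n}$ one at a time, we conclude that for every bipartite graph
\begin{align}
E_C(\hat Q)\ge E_F\big(\hat X(\hat Q)\big).\label{cost}
\end{align}
In particular $E_C=E_F$ for all X-matrices on bipartite graphs, even though neither party need hold a qubit.\\

We now compare our bound with the earlier ones. Those of Ref.~\cite{caf}, and refinements such as Ref.~\cite{xie}, have the form $\sqrt{2/[d(d-1)]}\,g(\hat Q)$ in local dimension $d$. Here $g$ is convex and is at most $(\sum_i\sqrt{\lambda_i})^2-1$ on pure states. For Schmidt rank two the latter quantity equals the concurrence. Our optimal decomposition therefore gives $g(\hat X)\le C(\hat X)$. Thus every bound of this form is too small by a factor of at least $\sqrt{d(d-1)/2}$ on every entangled X-matrix on $G$.

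For explicit examples, let every vertex of $G$ have $k$ neighbors, and take
\begin{align}
p_{ij}=|z_{ij}|=\kappa,\quad r_j=s\kappa,\quad\kappa=\frac1{d(k+s)},
\end{align}
with $0\le s\le k$. The lower bound (\ref{simple}) is met by the equal shares $x_{ij}=s\kappa/k$. All pieces then have the same trace and the same concurrence, so the last inequality in Eq.~(\ref{eof}) is also tight:
\begin{align}
C=\frac{k-s}{k+s},\qquad E_F=W(C).
\end{align}
The pentagon with $z_{ij}=\kappa$ gives a mixture of Dicke states of the kind studied in Ref.~\cite{tura}. The least eigenvalue of its adjacency matrix is $-(1+\sqrt5)/2$. The state is thus PPT at $s=(1+\sqrt5)/2$, where $C=1-2/\sqrt5$.

Next let $G$ be the complete bipartite graph with $|I|=|J|=m\ge2$, so that $d=2m$ and $k=m$. For $i\in I$ and $j\in J$ take $z_{ij}=\kappa U_{ij}$, where $U$ is the $m\times m$ Fourier matrix with entries of modulus one. Since $UU^\dagger=m\openone$, the state $\hat Q_m$ with $s=\sqrt m$ is PPT. We find
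\begin{align}
C(\hat Q_m)&=\frac{\sqrt m-1}{\sqrt m+1},\nn\\
E_C(\hat Q_m)=E_F(\hat Q_m)&=h\Big(\frac12+\frac{m^{1/4}}{1+\sqrt m}\Big).\label{example}
\end{align}
Both tend to one as $m$ grows, and the $4\times4$ member has $C=3-2\sqrt2$. These states were introduced as noisy private bits \cite{hphh,bauml}, and PPT states of this type are known to lie far from the separable states \cite{badziag}. The new information is the exact values. We know of no earlier closed formula for the entanglement cost of a bound entangled state.

On $\hat Q_m$, Eq.~(\ref{old}), the two-qubit quadrature bound \cite{ou} and the partial transposition bound \cite{caf} give nothing in any local basis. The realignment bounds of the above form are $O(1/m)$. The bound of Ref.~\cite{mintert} is at most the largest singular value of a matrix $\bra\chi(\ket{\varphi_i}\otimes\ket{\varphi_j})$, where $\|\chi\|=2$ and the $\ket{\varphi_i}$ are the subnormalized eigenvectors of the state. It is therefore at most twice the largest eigenvalue of $\hat Q_m$, which is $O(m^{-3/2})$.

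Our bound is also robust when the state leaves the X form. If a fraction $\eta$ of $\hat Q_m$ is replaced by white noise, Eq.~(\ref{simple}) gives $C\ge(1-\eta)C(\hat Q_m)-\eta/2$. For any $\eta<2/3$ this tends to a positive constant as $m$ grows.\\

To summarize, every triangle-free graph defines an X part of a bipartite state, and this X part is never more entangled than the state. Its concurrence is given by Eq.~(\ref{formula}), and its entanglement of formation by Eq.~(\ref{eof}). The resulting bounds contain the original X-matrix bound, are optimal for the data they use, and do not weaken with the dimension. For bipartite graphs they hold for the entanglement cost as well.

Two questions remain open. We have proved Eq.~(\ref{cost}) only for bipartite graphs. Does it hold for all triangle-free graphs, starting with the pentagon? And once triangles are present, so that two-qubit pieces no longer suffice, can the concurrence still be assembled from pieces living on the cliques of the graph?

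\end{document}
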